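# A short proof of the Penkov–Serganova characterization of tensor modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penkov and Serganova proved that a simple integrable module over $sl(\infty)$, $o(\infty)$ or $sp(\infty)$ is a tensor module if and only if the integrable part of its algebraic dual has finite Loewy length. We prove this in four short lemmas, treating the three algebras together. We use only the Poincaré–Birkhoff–Witt (PBW) theorem, Weyl's complete reducibility theorem and finite-dimensional highest weight theory. The method also computes the Loewy length of the integrable dual of every integrable module. Finally, we give a short proof of their semisimplicity theorem for weight modules.

## 1. Introduction

We work over $\mathbb C$. Let $\mathfrak g$ be $sl(\infty)$, $o(\infty)$ or $sp(\infty)$, with natural module $V$ and conatural module $V_*$. A *simple tensor module* is a simple subquotient of some $T^{p,q}=V^{\otimes p}\otimes V_*^{\otimes q}$.

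A module is *integrable* if every element of $\mathfrak g$ acts locally finitely. Write $\Gamma(X)$ for the largest integrable submodule of $X$. The *Loewy length* $\ell(X)$ is the least length of a finite filtration of $X$ with semisimple layers, and is $\infty$ if there is no such filtration. The category $\widetilde{\mathrm{Tens}}_{\mathfrak g}$ consists of the modules $M$ for which $M,M^*,M^{**},\dots$ are all integrable and of finite Loewy length.

The main theorem of [PS] is the following.

**Theorem A** ([PS, Theorem 6.4 and Corollary 6.5]). *For a simple integrable $\mathfrak g$-module $M$, the following are equivalent:*

1. *$\Gamma(M^*)$ has finite Loewy length;*
2. *$M$ is a simple tensor module;*
3. *$M\in\widetilde{\mathrm{Tens}}_{\mathfrak g}$.*

*Moreover, such an $M$ is a submodule of some $T^{p,q}$.*

### Previous work

The proof of (1)⇒(2) in [PS] has four stages:

- Lie algebra homology shows that $\Gamma(M^*)$ is injective (Propositions 3.1 and 3.2).
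- Towers of non-split extensions are constructed (Lemma 5.2 and Corollary 5.3).
- An analysis of a graph of isotypic components gives a multiplicity-one exhaustion of $M$ (Lemmas 5.4 and 5.5, Proposition 5.1).
- The branching rules for the three classical series show that the highest weights of this exhaustion stabilize (Theorem 6.4).

The converse uses the Penkov–Styrkas structure theory of $T^{p,q}$ [PSt] and an induction involving infinite direct products.

The theorem is restated in the survey [PS2]. I know of no proof other than the original one, although I have not been able to consult the monograph [PH]. Dan-Cohen, Penkov and Serganova [DPS] characterized simple tensor modules in a different way, by the annihilators of their vectors.

### What is new

The proof below needs none of the four stages and no result of [PS], [PSt] or [DPS]. It rests on two observations.

- Certain infinite series can be summed in $\Gamma(M^*)$. This property passes to a suitable simple subquotient. That subquotient has countable dimension, which forces a chain of its subspaces to stabilize (Lemma 4).
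- A single eigenvalue bound, the *degree* defined in §2, is preserved by duality. Vectors attaining the bound generate sums of simple tensor modules (Lemmas 1 and 2).

The method also gives a stronger statement.

**Theorem B.** *For every nonzero integrable $\mathfrak g$-module $M$,*
$$\ell(\Gamma(M^*))=\deg M+1,$$
*where both sides may be infinite. The following are equivalent:*

1. *$\Gamma(M^*)$ has finite Loewy length;*
2. *$M$ has finitely many simple subquotients up to isomorphism, and all are tensor modules;*
3. *$M\in\widetilde{\mathrm{Tens}}_{\mathfrak g}$.*

This contains Proposition 6.11, Theorem 6.12 and Corollary 6.13 of [PS]. It removes from the last of these the hypothesis that $M$ itself has finite Loewy length. In §7 we reprove the other principal result of [PS], its Theorem 3.7, in its original generality.

### Borrowed ideas

The degree is a variant of the invariant $|\lambda|$ in [PS] and of the magnitude of a weight in [SS, (3.1.7)]. Lemma 1(a) uses the argument for the easy half of [PS, Lemma 4.1]. The plan of Lemma 3, to show that a nilradical acts nilpotently on a vector, comes from the proof of [DPS, Theorem 4.2]. Our choice of nilradical removes that proof's dependence on [PSt]. The countability step in Lemma 4 is of a classical kind; compare [Gr] and [Me].

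## 2. Notation and the degree

Give $V$ a basis $e_i$ indexed by the ordered set
$$1\prec2\prec3\prec\cdots\prec-3\prec-2\prec-1.$$
For $o(\infty)$ and $sp(\infty)$, use the form with $(e_i,e_{-j})=\delta_{ij}$ and $(e_i,e_j)=(e_{-i},e_{-j})=0$ for $i,j>0$.

Let $\mathfrak g_n\subset\mathfrak g$ consist of the matrices supported on the indices $|i|\le n$, and let $\mathfrak g'_n$ consist of those supported on $|i|>n$. We use only $n\ge3$, so that $\mathfrak g_n$ is simple. The algebra $\mathfrak g'_n\cong\mathfrak g$ is simple and commutes with $\mathfrak g_n$.

Put $U=U(\mathfrak g)$ and $U_n=U(\mathfrak g_n)$. By PBW,
$$\Gamma(X)=\{x\in X:\dim U_nx<\infty\text{ for all }n\}.$$
By Weyl's theorem, integrable modules are semisimple over every $\mathfrak g_n$. Let $u\mapsto u^t$ be the antiautomorphism of $U$ equal to $-1$ on $\mathfrak g$. Then $U$ acts on a dual module by $(uf)(w)=f(u^tw)$.

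Let $\mathfrak h\subset\mathfrak b$ be the diagonal and upper triangular subalgebras, and let $\varepsilon_i\in\mathfrak h^*$ be the $i$-th diagonal entry. Every positive root has the form $\varepsilon_i-\varepsilon_j$ with $i\prec j$. In all three cases $\mathfrak g$ contains
$$h_i=E_{ii}-E_{-i,-i}\quad(i>0),\qquad H_n=h_1+\dots+h_n.$$
The diagonal of $H_n$ is $(1,\dots,1,0,\dots,0,-1,\dots,-1)$. Hence:

> **(R)** Every positive root $\alpha$ satisfies $\alpha(H_n)\ge0$. If equality holds, $\alpha$ is a root of $\mathfrak g_n$ or of $\mathfrak g'_n$.

On an integrable module, $h_i$ and $H_n$ are diagonalizable with eigenvalues in $\frac12\mathbb Z$. Their spectra are symmetric about $0$, because for every $m$ the Weyl group of $\mathfrak g_m$ can change the signs of any even number of $h_1,\dots,h_m$.

**Definition.** The *degree* $\deg M\in[0,\infty]$ of a nonzero integrable module $M$ is the supremum of the eigenvalues of all the $H_n$ on $M$.

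A finite degree is attained, and $\deg T^{p,q}=p+q$. An eigenvector $w$ stays nonzero in any simple quotient of $Uw$. Therefore $\deg M$ is the supremum of the degrees of the simple subquotients of $M$.

**Highest weight modules.** Let $v$ be a $\mathfrak b$-eigenvector of weight $\lambda$ in an integrable module. Each $U_nv$ is a finite-dimensional highest weight module, so it is simple, and $\operatorname{Ann}_{U_n}v$ depends only on $\lambda$. Thus $Uv$ is simple and depends only on $\lambda$. We denote it by $V_\lambda$.

Let $\Theta$ be the set of weights
$$\lambda=\sum_{i>0}(a_i\varepsilon_i-b_i\varepsilon_{-i}),$$
where $a$ and $b$ are partitions, with $b=0$ for $o(\infty)$ and $sp(\infty)$. Put $|\lambda|=|a|+|b|$.

Take a factor $e_1\wedge\dots\wedge e_k$ for each column of $a$ of length $k$, and a factor $e_{-1}^*\wedge\dots\wedge e_{-k}^*$ for each column of $b$ of length $k$. Their tensor product is a $\mathfrak b$-eigenvector of weight $\lambda$. So for $\lambda\in\Theta$ we have
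$$V_\lambda\subset T^{|a|,|b|},\qquad \deg V_\lambda=|\lambda|.$$

## 3. Modules of finite degree

**Lemma 1.** *Let $M\neq0$ be integrable.*

*(a) If $\deg M<\infty$, then $M^*$ is integrable and $\deg M^*=\deg M$.*

*(b) The natural homomorphism $M\to\Gamma(M^*)^*$ is injective.*

*Proof.* (a) The element $H_n$ is nonzero and dominant in the simple algebra $\mathfrak g_n$, so every fundamental weight is positive on it. Hence only finitely many simple $\mathfrak g_n$-modules $L_i$ occur in $M$. Writing $M=\bigoplus_{i=1}^r L_i\otimes A_i$ with multiplicity spaces $A_i$, we get $M^*=\bigoplus_{i=1}^r L_i^*\otimes A_i^*$. Both claims follow, the second by symmetry of the spectrum.

(b) Let $0\ne w\in M$. Choose $\mathfrak g_n$-linear projections $\pi_n:M\to U_nw$. Let $J_n\subset U_n$ be the annihilator of the module $U_nw$; it has finite codimension.

For $n\le k$, the map $\pi_n\cdots\pi_k$ is $\mathfrak g_n$-linear with values in $U_nw$, so it kills $J_nM$. Thus $\pi_3\cdots\pi_k$ kills $\sum_{n\le k}J_nM$ and fixes $w$. It follows that $w\notin\sum_nJ_nM$.

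Choose $f\in M^*$ vanishing on this sum, with $f(w)=1$. Then $J_n^tf=0$ for all $n$, so $f\in\Gamma(M^*)$. ∎

**Lemma 2.** *If $\deg M=d<\infty$, then $d$ is an integer, $\ell(M)\le d+1$, and every simple subquotient of $M$ is a $V_\lambda$ with $\lambda\in\Theta$ and $|\lambda|\le d$.*

*Proof.* Let $X_n$ be the $d$-eigenspace of $H_n$ in $M$. It is an integrable $\mathfrak g'_n$-module. On it, $h_{n+1}=H_{n+1}-H_n$ has no positive eigenvalue, and so acts as zero by symmetry of the spectrum. Since $\mathfrak g'_n$ is simple, $\mathfrak g'_nX_n=0$.

Decompose $M$ into simple $\mathfrak g_{n+1}$-modules. By (R), $X_n$ lies in the sum of those summands whose highest weight vector $v$ belongs to $X_n$. Such a $v$ is killed by $\mathfrak g'_n$ and by the positive root vectors of $\mathfrak g_n$. By maximality of $d$, it is also killed by all root vectors with $\alpha(H_n)>0$. From (R) and the equality
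$$\mathfrak h=(\mathfrak h\cap\mathfrak g_{n+1})+(\mathfrak h\cap\mathfrak g'_n),$$
we see that $v$ is a $\mathfrak b$-eigenvector.

Its weight $\lambda$ vanishes on $\mathfrak h\cap\mathfrak g'_n$, so it is a linear combination of the $\varepsilon_i$ with $|i|\le n$. It is also dominant integral for $\mathfrak g_{n+1}$. Hence $\lambda\in\Theta$ and $|\lambda|=\lambda(H_n)=d$.

Thus $d$ is an integer, and the submodule $N$ generated by all the $X_n$ is a sum of modules $V_\lambda$ with $|\lambda|=d$. No $H_n$ has eigenvalue $d$ on $M/N$. So $M/N$ is zero or has smaller degree, and induction completes the proof. ∎

**Lemma 3.** *Let $S$ be a simple integrable module. If $\mathfrak g'_nv=0$ for some $n$ and some nonzero $v\in S$, then $\deg S<\infty$.*

*Proof.* Since $H_n$ commutes with $\mathfrak g'_n$, we may replace $v$ by a nonzero eigencomponent and assume $H_nv=cv$. Then $H_mv=cv$ for all $m\ge n$.

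Let $\mathfrak u$ be the abelian subalgebra spanned by
$$x_{ij}=E_{i,-j}+\kappa E_{j,-i}\qquad(i,j>0),$$
where $\kappa=0,-1,1$ for $sl,o,sp$ respectively. Each $x_{ij}$ is a root vector or zero, so it acts locally nilpotently. We claim that $\mathfrak u^Nv=0$ for some $N$.

Fix $1\le i\le n$ and put $z_j=x_{ij}$ for $j>n$. For $k,l>n$, the element $y_{kl}=E_{kl}-E_{-l,-k}\in\mathfrak g'_n$ kills $v$, and $[y_{kl},z_j]=\delta_{lj}z_k$. So the space of polynomials in the $z_j$ that kill $v$ is stable under the operators $z_k\,\partial/\partial z_l$. It contains some power $z_{n+1}^r$, and hence contains every monomial of degree $r$. The same argument applies to $z_j=x_{ji}$.

Apart from these $2n$ families, there remain the finitely many $x_{ij}$ with $i,j\le n$, and the $x_{ij}$ with $i,j>n$, which kill $v$. Thus $\mathfrak u$ is a finite sum of subspaces $R$, each satisfying $R^rv=0$ for some $r$. As $\mathfrak u$ is abelian, the claim follows.

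For $m\ge n$, the $2$-eigenspace of $\operatorname{ad}H_m$ in $\mathfrak g_m$ is $\mathfrak u\cap\mathfrak g_m$. The other eigenspaces, with eigenvalues $0$ and $-2$, span a subalgebra $\mathfrak p_m$. By PBW,
$$U_mv=U(\mathfrak p_m)\,U(\mathfrak u\cap\mathfrak g_m)\,v,$$
so the eigenvalues of $H_m$ on $U_mv$ are at most $c+2N$.

If $m-k\ge0$ is even, $H_k$ is the average of $H_m$ and its Weyl conjugate $H_k-h_{k+1}-\dots-h_m$. So the same bound holds for $H_k$ on $U_mv$. For fixed $k$ these spaces exhaust $S$, and therefore $\deg S\le c+2N$. ∎

## 4. Summing series in the dual

Fix a cyclic integrable module $Q=Uv$. The left ideals $I_n=\operatorname{Ann}_{U_n}v$ increase with $n$, and $I_n$ has finite codimension in $U_n$. For any $\mathfrak g$-module $X$, put
$$X[n]=\{x\in X:I_nx=0\}.$$
These subspaces decrease with $n$, and their intersection is
$$X[\infty]=\{\varphi(v):\varphi\in\operatorname{Hom}_{\mathfrak g}(Q,X)\}.$$

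**Lemma 4.** *Let $D=\Gamma(M^*)$ for some $\mathfrak g$-module $M$. Let $A\subset D$ be a submodule with $\operatorname{Hom}_{\mathfrak g}(Q,D/A)=0$, and let $S$ be a simple quotient of $A$. Then $S[n]=S[\infty]$ for all large $n$.*

*Proof.* Call $x\in X$ a *sum* of a sequence $x_n\in X[n]$ if
$$x-\sum_{i<n}x_i\in X[n]\quad\text{for all }n.$$
Call $X$ *complete* if every such sequence has a sum.

*$D$ is complete.* The space $M^*[n]$ consists of the functionals vanishing on $K_n=I_n^tM$, and the subspaces $K_n$ increase. Given $f_n\in D[n]$, the series $\sum f_n$ is therefore pointwise finite on $\bigcup K_n$. Extend the resulting functional to some $f\in M^*$. Then $I_n$ kills $f-\sum_{i<n}f_i$. Since $I_n$ has finite codimension and each $f_i$ lies in $D$, the space $U_nf$ is finite-dimensional. So $f\in D$, and $f$ is a sum of the sequence.

*$A$ is complete.* If all $f_n$ lie in $A$, the image of $f$ in $D/A$ lies in $(D/A)[\infty]=0$.

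*$S$ is complete.* The map $A\to S$ splits over $\mathfrak g_n$, so $A[n]\to S[n]$ is onto. We can therefore lift a sequence to $A$, sum it there, and project the sum to $S$.

Now suppose that there are vectors $s_n\in S[n]\setminus S[n+1]$ for all $n$ in an infinite set $\Sigma$. For each $c\in\mathbb C^\Sigma$, the sequence $(c_ns_n)$, extended by zero outside $\Sigma$, has a sum in $S$. If $c\neq0$ and $n$ is least with $c_n\ne0$, every such sum is congruent to $c_ns_n$ modulo $S[n+1]$, and so is nonzero.

A linear combination of sums is a sum of the corresponding combination of sequences. Hence linearly independent elements of $\mathbb C^\Sigma$ have linearly independent sums. But $\mathbb C^\Sigma$ has uncountable dimension, while the cyclic module $S$ has at most countable dimension. This contradiction shows that the chain $S[n]$ stabilizes. ∎

## 5. Proof of Theorem A

**Proposition 5.** *If $D=\Gamma(M^*)$ has finite Loewy length, then every simple subquotient $S$ of $D$ has finite degree.*

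*Proof.* Take a filtration $0=D_0\subset\dots\subset D_\ell=D$ with semisimple layers. Let $D_k/D_{k-1}$ be the last layer in which $S$ occurs. Then $S$ is a quotient of $D_k$, and $\operatorname{Hom}_{\mathfrak g}(S,D/D_k)=0$. Fix $0\ne v\in S$. Lemma 4 with $Q=S$ and $A=D_k$ gives
$$S[n]=\operatorname{End}_{\mathfrak g}(S)\,v\quad\text{for large }n.$$

An endomorphism of $S$ sends $v$ into some $U_mv$, and so preserves that finite-dimensional space. It therefore has an eigenvector, and is scalar because $S$ is simple. Thus $S[n]=\mathbb Cv$.

The algebra $\mathfrak g'_n$ commutes with $I_n$, so it preserves this line. Since $\mathfrak g'_n=[\mathfrak g'_n,\mathfrak g'_n]$, it kills $v$. Now apply Lemma 3. ∎

*Proof of Theorem A.* (1)⇒(2). By Lemma 1(b), $\Gamma(M^*)\ne0$. Having finite Loewy length, it contains a simple submodule $S$, and $\deg S<\infty$ by Proposition 5. Evaluation gives a nonzero, hence injective, homomorphism $M\to S^*$. So $\deg M<\infty$ by Lemma 1(a). By Lemma 2, $M\cong V_\lambda$ for some $\lambda\in\Theta$, and this is a submodule of some $T^{p,q}$.

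(2)⇒(3). A subquotient $M$ of $T^{p,q}$ has finite degree. By Lemma 1(a), $M$ and all its iterated duals are integrable of that same degree. By Lemma 2, they have finite Loewy length.

(3)⇒(1) holds by definition. ∎

## 6. Proof of Theorem B

We need one elementary case of branching.

**Lemma 6.** *For $0\ne\lambda\in\Theta$ there is $\mu\in\Theta$ with $|\mu|=|\lambda|-1$ such that, for all large $n$, $V_\lambda$ contains a $\mathfrak g_n$-highest weight vector of weight $\mu|_{\mathfrak h\cap\mathfrak g_n}$.*

*Proof.* Let $\lambda$ correspond to the partitions $a,b$. For $sl(\infty)$, the automorphism $E_{ij}\mapsto-E_{-j,-i}$ preserves $\mathfrak b$ and each $\mathfrak g_n$, and exchanges $a$ with $b$. So we may assume $a\ne0$. Let $a_r$ be its last nonzero part, and put $\mu=\lambda-\varepsilon_r$.

Let $w$ be a highest weight vector of $V_\lambda$. For $n\ge r$, let $x$ be a root vector for $\varepsilon_{n+1}-\varepsilon_r$. Then $xw\ne0$ because $a_r>a_{n+1}=0$, and $xw$ has the required weight.

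If $e$ is a positive root vector of $\mathfrak g_n$, then $exw=[e,x]w$. The bracket is either zero or a root vector for $\varepsilon_{n+1}-\varepsilon_s$, where $s\succ r$ and $|s|\le n$. If $s<0$, this root is positive. If $s>0$, then $a_s=a_{n+1}=0$, so $\lambda$ vanishes on its coroot. In either case $[e,x]w=0$. ∎

*Proof of Theorem B.* Put $D=\Gamma(M^*)$. Lemmas 1(a) and 2 give $\ell(D)\le\deg M+1$.

For the reverse inequality, suppose that $D$ has a filtration $0=D_0\subset\dots\subset D_\ell=D$ with semisimple layers. By Proposition 5 and Lemma 2, each simple subquotient of $D$ is a $V_\lambda$ with $\lambda\in\Theta$.

Suppose that $V_\lambda$ occurs in layer $k$, with $\lambda\neq0$, and take $\mu$ from Lemma 6. We claim that $V_\mu$ occurs in a later layer. If it does not, Lemma 4 applies with $A=D_k$, $S=V_\lambda$ and $Q=V_\mu$, generated by its highest weight vector. For large $n$ it gives
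$$V_\lambda[n]\cong\operatorname{Hom}_{\mathfrak g}(V_\mu,V_\lambda)=0.$$
But the vector from Lemma 6 lies in $V_\lambda[n]$. This proves the claim.

Iterating the claim gives $k+|\lambda|\le\ell$. Hence $\deg D\le\ell-1$. By Lemma 1, $M$ embeds in $D^*$ and $\deg M\le\ell-1$. This proves the formula.

It remains to see that each of the three conditions is equivalent to $\deg M<\infty$. For (1), this is the formula. Finite degree implies (2) and (3) by Lemmas 1(a) and 2, since only finitely many $\lambda\in\Theta$ have $|\lambda|\le\deg M$. Condition (2) implies finite degree because $\deg M$ is the supremum of the degrees of the simple subquotients. Finally, (3) implies (1). ∎

## 7. The semisimplicity theorem

In [PS] the next theorem is deduced from the homological injectivity theorem. It follows directly from Weyl's theorem by a standard compactness argument.

**Theorem C** ([PS, Theorem 3.7]). *Let $\mathfrak g$ be the union of any increasing chain of finite-dimensional semisimple Lie algebras $\mathfrak g_n$. Let $\mathfrak h\subset\mathfrak g$ be an abelian subalgebra giving a weight decomposition $\mathfrak g=\bigoplus_{\alpha\in\mathfrak h^*}\mathfrak g^\alpha$. Then every integrable $\mathfrak h$-weight module $M$ with finite-dimensional weight spaces is semisimple.*

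*Proof.* We show that every submodule $N$ is a direct summand. It suffices to find linear maps $p_\mu:M^\mu\to N^\mu$ such that
$$p_\mu|_{N^\mu}=\mathrm{id},\qquad p_{\mu+\alpha}\,x=x\,p_\mu\ \text{ on }M^\mu\quad(x\in\mathfrak g^\alpha).$$
These are linear equations in the matrix entries of the $p_\mu$. Each involves finitely many unknowns, because the weight spaces are finite-dimensional.

Such a system is solvable if every finite subsystem is. Indeed, write each equation as "linear form $=$ constant". Finite solvability says that sending each form to its constant is a well-defined functional on the span of the forms. Any extension of this functional to the span of the unknowns is a solution.

A finite subsystem involves only elements $x$ of some $\mathfrak g_n$. By Weyl's theorem there is a $\mathfrak g_n$-linear projection $p:M\to N$. Let $\mathrm{pr}_\mu:N\to N^\mu$ be the weight projections. They satisfy $\mathrm{pr}_{\mu+\alpha}\,x=x\,\mathrm{pr}_\mu$ for $x\in\mathfrak g^\alpha$. Hence the maps $p_\mu=\mathrm{pr}_\mu\circ p|_{M^\mu}$ solve the subsystem. ∎
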